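\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathsf m}
\newcommand{\sL}{\mathsf L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sd}{\mathsf d}
\newcommand{\e}{\varepsilon}
\newcommand{\mt}{\mu_\theta}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
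\newcommand{\oi}{\mathrm i}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SL}{SL}

\title[Recurrence and transience of subspace flows]{Recurrence and transience of subspace flows\\ in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Hopf-Tsuji-Sullivan dichotomy for subspace flows of Zariski dense transverse subgroups, and for regular directional flows of all Zariski dense discrete subgroups, without the balanced hypothesis of Kim-Oh-Wang and Burger-Landesberg-Lee-Oh. An example shows that transversality cannot be dropped for general subspaces.

We also show that, for every Zariski dense transverse subgroup, all subspace flows of codimension at least three are dissipative. Finally, we prove the codimension dichotomy for all Zariski dense relatively Anosov subgroups, as predicted by Kim-Oh-Wang.
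\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flow preserving an infinite measure need not be recurrent, and deciding recurrence is often the main step toward ergodicity. For the geodesic flow of a hyperbolic manifold, the Hopf-Tsuji-Sullivan dichotomy decides it by a single series. The flow is conservative and ergodic for a Bowen-Margulis-Sullivan (BMS) measure if the Poincar\'e series diverges, and it is dissipative otherwise. Our aim is to establish this criterion in higher rank with no auxiliary hypothesis on the measure, and to determine when the series diverges.

\subsection*{Background and motivation}
Burger-Landesberg-Lee-Oh \cite{BLLO} extended the dichotomy to regular one-parameter diagonal flows in higher rank. Kim-Oh-Wang \cite{KOW} extended it to diagonal flows of any dimension on the flow spaces of transverse subgroups. In both papers, divergence of the series is shown to imply recurrence only for a \emph{balanced} BMS measure. This means that the time integrals of the self-correlations of any two bounded sets of positive measure are comparable.

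That hypothesis has been checked by means of local mixing theorems, and the same theorems are used to decide whether the series diverges. For Anosov subgroups, the outcome is that a subspace flow containing the tangent direction is ergodic exactly when its codimension is at most two \cite[Thm.~1.6]{KOW}; earlier cases are in \cite{BLLO,Sam,PS}. Local mixing is not available for general transverse subgroups, and we do not use it.

\subsection*{Flow space}
We follow the notation of \cite{KOW}. Let $G$ be a connected semisimple real algebraic group, with Cartan decomposition $G=K(\exp\fa^+)K$, Cartan projection $\mu:G\to\fa^+$, set of simple roots $\Pi$ and opposition involution $\oi$. For a non-empty $\theta\subset\Pi$, set $\F_\theta=G/P_\theta$ and $\fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha$. Let $\mt$ be the orthogonal projection of $\mu$ to $\fa_\theta$.

Let $\Ga<G$ be a Zariski dense discrete subgroup, with limit set $\La_\theta\subset\F_\theta$. Its limit cone $\cL_\theta$ is the asymptotic cone of $\mt(\Ga)$. It has non-empty interior \cite{Ben}. The group $\Ga$ is \emph{$\theta$-transverse} if $\alpha(\mu(\ga))\to\infty$ as $\ga\to\infty$ for each $\alpha\in\theta$, and distinct points of $\La_{\theta\cup\oi(\theta)}$ are in general position. In that case, let $\La_\theta^{(2)}$ be the set of pairs in $\La_\theta\times\La_{\oi(\theta)}$ in general position. The flow space is
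$$\Omega_\theta=\Ga\backslash(\La_\theta^{(2)}\times\fa_\theta).$$
For a linear subspace $W<\fa_\theta$, the group $A_W=\exp W$ acts by translating the last coordinate.

Let $\psi\in\fa_\theta^*$. A $(\Ga,\psi)$-conformal measure $\nu$ on $\La_\theta$ and a $(\Ga,\psi\circ\oi)$-conformal measure $\nu_\oi$ on $\La_{\oi(\theta)}$ determine an $A_{\fa_\theta}$-invariant BMS measure $\m$ on $\Omega_\theta$, locally equivalent to $\nu\otimes\nu_\oi\otimes\mathrm{Leb}$ \cite[Sec.~6]{KOW}. Set
$$\Ga_{W,R}=\{\ga\in\Ga:\|\mt(\ga)-W\|<R\},$$
where $\|v-W\|$ is the distance from $v$ to $W$. The \emph{$W$-conical set} $\La_\theta^W$ consists of the points of $\F_\theta$ which, for some $R>0$, lie in the shadow $O_R(\ga)$ for infinitely many $\ga\in\Ga_{W,R}$. Shadows and conformal measures are recalled in Section \ref{sec.pre}.

\subsection*{Subspace flows}
Our first theorem removes the balanced hypothesis from \cite[Thms.~1.1 and 1.3]{KOW}.

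\begin{theorem}[Ergodic dichotomy for subspace flows]\label{thm.A}
Let $\Ga<G$ be a Zariski dense $\theta$-transverse subgroup, and let $\psi,\nu,\nu_\oi,\m$ be as above. For every non-zero subspace $W<\fa_\theta$, exactly one of the following two cases holds.

The first case:
\begin{enumerate}
\item $\sum_{\ga\in\Ga_{W,R}}e^{-\psi(\mt(\ga))}=\infty$ for some $R>0$;
\item $\nu(\La_\theta^W)=1=\nu_\oi(\La_{\oi(\theta)}^{\oi(W)})$;
\item $(\Omega_\theta,A_W,\m)$ is completely conservative and ergodic.
\end{enumerate}

The second case:
\begin{enumerate}
\item $\sum_{\ga\in\Ga_{W,R}}e^{-\psi(\mt(\ga))}<\infty$ for all $R>0$;
\item $\nu(\La_\theta^W)=0=\nu_\oi(\La_{\oi(\theta)}^{\oi(W)})$;
\item $(\Omega_\theta,A_W,\m)$ is completely dissipative and non-ergodic.
\end{enumerate}
\end{theorem}

The case $W=\fa_\theta$ was known \cite{CZZ1,KOW}. The passage from conical sets to conservativity and ergodicity is taken from \cite{KOW}. The new implication is from (1) to (2) in the first case.

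\subsection*{Directional flows}
For $\theta=\Pi$ and $\dim W=1$, transversality is not needed either. Let $M$ be the centralizer of $\fa$ in $K$.

\begin{theorem}[Ergodic dichotomy for directional flows]\label{thm.B}
Let $\Ga<G$ be any Zariski dense discrete subgroup, and let $\nu$ be a $(\Ga,\psi)$-conformal measure on $\F_\Pi$. Let $W=\R u$ with $u\in\fa^+-\{0\}$. Then $\nu(\La_\Pi^W)=1$ if $\sum_{\ga\in\Ga_{W,R}}e^{-\psi(\mu(\ga))}=\infty$ for some $R>0$, and $\nu(\La_\Pi^W)=0$ otherwise.

If $u\in\inte\fa^+$ and $\nu_\oi$ is a $(\Ga,\psi\circ\oi)$-conformal measure on $\F_\Pi$, then the conclusion of Theorem \ref{thm.A} holds for the associated BMS measure on $\Ga\backslash G/M$.
\end{theorem}

Thus the seven conditions of \cite[Thm.~1.4]{BLLO} are always equivalent. It is natural to ask for a common generalization of Theorems \ref{thm.A} and \ref{thm.B}. The obvious one is false, already for the full conical set $\La_\Pi^{\fa}$.

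\begin{theorem}\label{thm.D}
There exist a Zariski dense discrete subgroup $\Ga$ of $\SL_3(\R)\times\SL_3(\R)$, a form $\psi\in\fa^*$ and a $(\Ga,\psi)$-conformal measure $\nu$ on $\La_\Pi$ such that
$$\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}=\infty\quad\text{and}\quad\nu(\La_\Pi^{\fa})=0.$$
\end{theorem}

\subsection*{Transience in codimension three}
Let $\delta_\psi$ be the infimum of those $s>0$ for which $\sum_{\ga\in\Ga}e^{-s\psi(\mt(\ga))}<\infty$. In the setting of Theorem \ref{thm.A}, we always have $\delta_\psi\le1$ (Lemma \ref{lem.exp}).

\begin{theorem}[Universal codimension bound]\label{thm.C}
Let $\Ga<G$ be a Zariski dense $\theta$-transverse subgroup, and suppose that $\delta_\psi\le1$. Let $W<\fa_\theta$ have codimension $d$. There is $C>0$ such that for all $v\in\fa_\theta$, $R\ge1$ and $T\ge2$,
$$\sum_{\substack{\ga\in\Ga,\ \|\mt(\ga)-v-W\|<R\\ \psi(\mt(\ga))\le T}}e^{-\psi(\mt(\ga))}\le CR^d\int_1^Tt^{-d/2}\,dt.$$
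In particular, if $d\ge3$ and $W\ne\{0\}$, then $A_W$ is completely dissipative and non-ergodic for every BMS measure on $\Omega_\theta$.
\end{theorem}

Here $\Ga$ need not be finitely generated, and no finiteness or moment condition is imposed. For Anosov subgroups, this rate was derived from local mixing in \cite{KOW}. Edwards-Lee-Oh \cite{ELO} count in tubes for transverse subgroups under a local mixing hypothesis.

\subsection*{The case of relatively Anosov subgroups}
A $\theta$-transverse subgroup is \emph{relatively $\theta$-Anosov} if it is hyperbolic relative to a finite collection of finitely generated subgroups, and its Bowditch boundary is equivariantly homeomorphic to $\La_\theta$.

The growth indicator $\psi_\Ga^\theta$ is defined by $\psi_\Ga^\theta(v)=\|v\|\inf_{\mathcal C}\tau_{\mathcal C}$. Here $\mathcal C$ runs over the open cones containing $v$, and $\tau_{\mathcal C}$ is the abscissa of convergence of $\sum_{\mt(\ga)\in\mathcal C}e^{-s\|\mt(\ga)\|}$. A form $\psi\ge\psi_\Ga^\theta$ is \emph{tangent at $u$} if $\psi(u)=\psi_\Ga^\theta(u)$. For each $u\in\inte\cL_\theta$ we have $\psi_\Ga^\theta(u)>0$, and there is a tangent form at $u$ together with a pair $\nu,\nu_\oi$ \cite[Sec.~4]{KOW}.

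\begin{theorem}[Codimension dichotomy]\label{thm.E}
Let $\Ga<G$ be a Zariski dense relatively $\theta$-Anosov subgroup. Let $\psi$ be tangent to $\psi_\Ga^\theta$ at $u\in\inte\cL_\theta$, and let $\nu,\nu_\oi,\m,W$ be as in Theorem \ref{thm.A}. Then the first case of Theorem \ref{thm.A} holds if and only if
$$u\in W\quad\text{and}\quad\codim W\le2.$$
In particular, $(\Omega_\theta,A_{\R u},\m)$ is ergodic if and only if $\#\theta\le3$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm.E} was predicted in \cite[Rmk.~1.8(5)]{KOW} as a consequence of an expected local mixing theorem. We prove the dichotomy, but not local mixing.
\item Kim-Oh-Pan \cite{KOP} recently proved local mixing for relatively Borel Anosov representations of Fuchsian groups which satisfy a peripheral root-balance condition. They deduced the directional case of Theorem \ref{thm.E} for those groups.
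\item Theorem \ref{thm.E} shows that the threshold $d\ge3$ in Theorem \ref{thm.C} is optimal.
\end{enumerate}
\end{remark}

\subsection*{On the proofs}
For Theorems \ref{thm.A} and \ref{thm.B}, we replace the second moment argument of \cite{BLLO,KOW} by the classical last exit decomposition for Markov chains.

Theorems \ref{thm.C} and \ref{thm.E} rest on a free subsemigroup $\Sigma\subset\Ga$ with $\Ga=E\Sigma E$ for a finite set $E$. Free subsemigroups with exponent close to the critical one were constructed by Yang \cite{Yang} and Skenderi \cite{Sk}, and a countable coding for cusped representations is built in \cite{KOP}. Since $\Sigma$ is the whole group up to bounded error, it controls every Poincar\'e series of $\Ga$ up to a constant. Its construction is inspired by free hulls in the theory of codes \cite{BPR}.

\section{Preliminaries}\label{sec.pre}
In this section, we collect the facts on shadows and transverse subgroups that we need. We write $f\ll g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. Throughout,
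$$w(\ga)=e^{-\psi(\mt(\ga))}.$$

Let $d_X$ be the distance on $X=G/K$, and let $o=[K]$. We have $\|\mu(g)\|=d_X(o,go)$ and
\begin{equation}\label{eq.cartan}
\|\mu(g_1gg_2)-\mu(g)\|\le\|\mu(g_1)\|+\|\mu(g_2)\|.
\end{equation}
Let $\sigma:G\times\F_\theta\to\fa_\theta$ be the Iwasawa cocycle, so that $\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi)$. In the notation of \cite{KOW}, $\sigma(g,\xi)=\beta_\xi^\theta(g^{-1},e)$. A probability measure $\nu$ on $\F_\theta$ is \emph{$(\Ga,\psi)$-conformal} if for all $\ga\in\Ga$ and all Borel sets $B$,
\begin{equation}\label{eq.conf}
\nu(\ga B)=\int_Be^{-\psi(\sigma(\ga,\xi))}\,d\nu(\xi).
\end{equation}
A sequence $g_n\in k_n\exp(\mu(g_n))K$, $k_n\in K$, \emph{converges} to $\xi\in\F_\theta$ if $k_nP_\theta\to\xi$ and $\alpha(\mu(g_n))\to\infty$ for all $\alpha\in\theta$.

\subsection*{Shadows}
For $p,q\in X$, let $O_R(q,p)$ be the set of all $gP_\theta$ such that $go=q$ and $d_X(g\exp(v)o,p)<R$ for some $v\in\fa^+$. Then $gO_R(q,p)=O_R(gq,gp)$. We abbreviate $O_R(g)=O_R(o,go)$.

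\begin{lemma}[{\cite[Lems.~3.1, 3.2, 4.4 and Prop.~3.4]{KOW}}]\label{lem.sh}
\leavevmode
\begin{enumerate}
\item $O_R(q,p)\subset O_{R+d_X(o,q)}(o,p)$.
\item There is $\kappa>0$ such that $\|\sigma(g,g^{-1}\xi)-\mt(g)\|\le\kappa R$ for all $\xi\in O_R(g)$.
\item Suppose that $g_n^{-1}\to\eta\in\F_{\oi(\theta)}$ and $\zeta_n\to\zeta\in\F_\theta$. Then $\zeta$ and $\eta$ are in general position if and only if there is $R$ such that $g_n\zeta_n\in O_R(g_n)$ for all large $n$.
\item If $\Ga$ is Zariski dense and discrete, and $\nu$ is $(\Ga,\psi)$-conformal, then $\inf_{\ga\in\Ga}\nu(\ga^{-1}O_R(\ga))>0$ for all large $R$.
\end{enumerate}
\end{lemma}

\subsection*{Transverse subgroups}
For the rest of this section, let $\Ga$ be Zariski dense and $\theta$-transverse. Put $\F=\F_{\theta\cup\oi(\theta)}$ and $\La=\La_{\theta\cup\oi(\theta)}$, and fix a Riemannian distance $\sd$ on $\F$. We regard $\sigma$ as an $\fa_\theta$-valued cocycle on $G\times\F$.

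The set $\La$ is perfect, $\Ga$-minimal and Zariski dense. With the above notion of convergence, $\overline\Ga=\Ga\sqcup\La$ is a compact metrizable $\Ga$-space in which the points of $\Ga$ are isolated. Fix a metric $\rho$ on it. The action is a convergence action \cite{KLP,CZZ1}: for $p,q\in\La$ and $z_n,z\in\overline\Ga$,
\begin{equation}\label{eq.conv}
\ga_n\to p,\quad\ga_n^{-1}\to q,\quad z_n\to z\ne q\quad\Longrightarrow\quad\ga_nz_n\to p.
\end{equation}
In particular, $\rho(\ga,\ga f)\to0$ as $\ga\to\infty$, for each fixed $f\in\Ga$.

\begin{lemma}\label{lem.contr}
\leavevmode
\begin{enumerate}
\item Suppose that $\ga_n\to p$ and $\ga_n^{-1}\to q$ with $p,q\in\La$. Let $B\subset\F$ be a compact set of points in general position with $q$. Then $\ga_n\to p$ uniformly on $B$, and $\Lip(\ga_n|_B)\to0$. Moreover, the functions $\sigma(\ga_n,\cdot)-\mt(\ga_n)$ are uniformly bounded and uniformly Lipschitz on $B$.
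\item For each $\e>0$, the vectors $\mt(ab)-\mt(a)-\mt(b)$ with $a,b\in\Ga$ and $\rho(a^{-1},b)\ge\e$ form a bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in\theta\cup\oi(\theta)$, let $(\tau_\alpha,V_\alpha)$ be the Tits representation, with highest weight $\chi_\alpha$ and a good norm \cite{BQ}. Then $\F$ embeds in $\prod_\alpha\bP(V_\alpha)$, and $\{\chi_\alpha:\alpha\in\theta\}$ is a basis of $\fa_\theta^*$. For $\alpha\in\theta$ and a unit vector $v$ in the line of $\xi$, we have $\chi_\alpha(\mt(g))=\log\|\tau_\alpha(g)\|$ and $\chi_\alpha(\sigma(g,\xi))=\log\|\tau_\alpha(g)v\|$.

In (1), every limit of $\tau_\alpha(\ga_n)/\|\tau_\alpha(\ga_n)\|$ has rank one. Its image is the line of $p$, and its kernel is the hyperplane of $q$, which contains no line of a point of $B$. Along a convergent subsequence, the maps and functions in (1) therefore converge in the $C^1$ topology near $B$, and the limit map is constant. This gives (1).

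For (2), by \eqref{eq.cartan} it suffices to consider sequences $a_n^{-1}\to q$ and $b_n\to p$ with $p\ne q$ in $\La$. Since $p$ and $q$ are in general position, the product of the limiting rank one operators is non-zero. Hence $\|\tau_\alpha(a_nb_n)\|\asymp\|\tau_\alpha(a_n)\|\|\tau_\alpha(b_n)\|$.
\end{proof}

\begin{lemma}\label{lem.exp}
If there is a $(\Ga,\psi)$-conformal measure on $\La_\theta$, then $\psi(\mt(\ga))\to\infty$ as $\ga\to\infty$, and $\delta_\psi\le1$.
\end{lemma}

\begin{proof}
The first claim is \cite[Prop.~10.1]{BCZZ}; see \cite[Rmk.~1.2(3)]{KOW}. Given this, the shadows $O_R(\ga)$ with $T\le\psi(\mt(\ga))\le T+1$ have multiplicity bounded independently of $T$ \cite[Prop.~7.5]{KOW}. By Lemma \ref{lem.sh}(2) and (4), the sum of $w(\ga)$ over these $\ga$ is bounded. Hence $\delta_\psi\le1$.
\end{proof}

\section{Conical sets and last exits}
In this section, we prove Theorems \ref{thm.A} and \ref{thm.B}. Let $\Ga<G$ be a Zariski dense discrete subgroup, and let $W<\fa_\theta$ be a subspace.

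\begin{definition}
The pair $(\Ga,W)$ has the \emph{chain property} if for every $R>0$ there is $R'>0$ such that the following holds. Whenever $\ga_1,\ga_2\in\Ga_{W,R}$ and $\xi\in O_R(\ga_1)\cap O_R(\ga_2)$, we have
$$\ga_1^{-1}\xi\in O_{R'}(\ga_1^{-1}\ga_2)\quad\text{or}\quad\ga_2^{-1}\xi\in O_{R'}(\ga_2^{-1}\ga_1).$$
\end{definition}

In the first alternative, Lemma \ref{lem.sh}(2) and the cocycle identity give
$$\|\mt(\ga_2)-\mt(\ga_1)-\mt(\ga_1^{-1}\ga_2)\|\le\kappa(2R+R').$$
After enlarging $R'$, we may therefore add that $\ga_1^{-1}\ga_2\in\Ga_{W,R'}$. The same applies to the second alternative.

\begin{proposition}\label{prop.exit}
Suppose that $(\Ga,W)$ has the chain property, and let $\nu$ be a $(\Ga,\psi)$-conformal measure on $\F_\theta$. Then $\nu(\La_\theta^W)=1$ if $\sum_{\Ga_{W,R}}w(\ga)=\infty$ for some $R$, and $\nu(\La_\theta^W)=0$ otherwise.
\end{proposition}

\begin{proof}
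By \eqref{eq.conf} and Lemma \ref{lem.sh}(2), we have $\nu(O_R(\ga))\ll_Rw(\ga)$. So the convergent case follows from the Borel-Cantelli lemma.

Suppose now that $\nu(\La_\theta^W)<1$. We must show that all the series converge. The set $\La_\theta^W$ is $\Ga$-invariant by Lemma \ref{lem.sh}(1) and \eqref{eq.cartan}. Replacing $\nu$ by its normalized restriction to the complement, we may assume that $\nu(\La_\theta^W)=0$. Then for every $R$, the function
$$\sN_R(\xi)=\#\{\ga\in\Ga_{W,R}:\xi\in O_R(\ga)\}$$
is finite $\nu$-almost everywhere.

Fix any $R$ large enough that $c=\inf_\ga\nu(\ga^{-1}O_R(\ga))>0$, and let $R'$ be as above. Choose $L$ with $\nu(\sN_{R'}>L)<c/2$. For $\ga\in\Ga_{W,R}$, set
$$E_\ga=\{\xi\in O_R(\ga):\sN_{R'}(\ga^{-1}\xi)\le L\}.$$
Then $\nu(\ga^{-1}E_\ga)\ge c/2$, and hence $\nu(E_\ga)\ge\frac c2e^{-\kappa R\|\psi\|}w(\ga)$.

Suppose that $\xi$ lies in $E_\ga$ for $k$ distinct elements $\ga$. Orient each pair of them according to an alternative of the chain property that it satisfies. Some $\ga$ then has at least $(k-1)/2$ outgoing edges $\ga\to\ga'$. The corresponding elements $\ga^{-1}\ga'$ are all counted by $\sN_{R'}(\ga^{-1}\xi)$, so $k\le2L+1$. It follows that
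$$\sum_{\ga\in\Ga_{W,R}}w(\ga)\le\frac2c\,e^{\kappa R\|\psi\|}(2L+1)<\infty.\qedhere$$
\end{proof}

\begin{lemma}\label{lem.chain}
The pair $(\Ga,W)$ has the chain property in each of the following cases:
\begin{enumerate}
\item $\Ga$ is $\theta$-transverse;
\item $\theta=\Pi$ and $W=\R u$ with $u\in\fa^+-\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose not. Then there are $R$ and $\xi_n\in O_R(\ga_n)\cap O_R(\ga_n')$ such that both alternatives fail with $R'=n$. Put $h_n=\ga_n^{-1}\ga_n'$. Since $O_n(h_n)\ne\F_\theta$, we have $h_n\to\infty$. After passing to a subsequence, $h_n\to p$, $h_n^{-1}\to q$, $\ga_n^{-1}\to z$ and $\ga_n'^{-1}\to z'$ in $\overline\Ga$.

Since $\ga_n^{-1}=h_n\ga_n'^{-1}$, \eqref{eq.conv} gives $z'=q$ or $z=p$. By symmetry, assume that $z'=q$. We may also assume that $\zeta_n=\ga_n'^{-1}\xi_n$ converges. By Lemma \ref{lem.sh}(3) applied to $\ga_n'$, its limit is in general position with the image of $q$ in $\F_{\oi(\theta)}$. The same statement applied to $h_n$ gives $\ga_n^{-1}\xi_n=h_n\zeta_n\in O_{R'}(h_n)$ for some $R'$ and all large $n$. This is a contradiction.

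(2) Write $\xi=kP_\Pi$ with $k\in K$, and put $a_t=\exp(tu)$. For $j=1,2$, there is $v_j\in\fa^+$ with $d_X(k\exp(v_j)o,\ga_jo)<R$. Then $\|v_j-\mu(\ga_j)\|<R$ by \eqref{eq.cartan}. Hence $d_X(ka_{t_j}o,\ga_jo)<3R$ for some $t_j\ge0$. Assume that $t_1\le t_2$, and set $g=\ga_1^{-1}ka_{t_1}$. Then
$$gP_\Pi=\ga_1^{-1}\xi,\qquad d_X(go,o)<3R,\qquad d_X(ga_{t_2-t_1}o,\ga_1^{-1}\ga_2o)<3R.$$
By Lemma \ref{lem.sh}(1), $\ga_1^{-1}\xi\in O_{6R}(\ga_1^{-1}\ga_2)$.
\end{proof}

\subsection*{Proof of Theorems \ref{thm.A} and \ref{thm.B}}
Since $\mu_{\oi(\theta)}(\ga^{-1})=\oi\,\mt(\ga)$, the series for $(\psi,W)$ and for $(\psi\circ\oi,\oi(W))$ coincide. By Proposition \ref{prop.exit} and Lemma \ref{lem.chain}, (1) implies (2) in each of the two cases. The same results give the first claim of Theorem \ref{thm.B}.

Without any balanced hypothesis, \cite[Thm.~1.3]{KOW} states that the flow is completely conservative and ergodic if one of the two conical sets has positive measure, and is completely dissipative and non-ergodic otherwise. Its properness hypothesis on $\psi$ holds by Lemma \ref{lem.exp}. For regular directional flows on $\Ga\backslash G/M$, the same statement is the equivalence of (1), (3) and (4) in \cite[Thm.~1.4]{BLLO}. Thus (2) implies (3) in each case. \qed

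\section{A cobounded free subsemigroup}\label{sec.free}
In this section, we construct the free subsemigroup used for Theorems \ref{thm.C} and \ref{thm.E}. Let $\Ga$ be Zariski dense and $\theta$-transverse.

The kernel of the action of $\Ga$ on $\F$ is finite by Lemma \ref{lem.contr}. It is normal, and hence central in $G$ by Zariski density. Passing to the adjoint group changes all Poincar\'e series by a constant factor. So in Sections \ref{sec.free}--\ref{sec.rel} we assume that this action is faithful.

By minimality, non-empty open subsets of $\La$ are Zariski dense. Hence each $\ga\ne e$ has a nowhere dense fixed set in $\La$. By Baire's theorem, some $x^+\in\La$ has trivial stabilizer. Fix $x^-\in\La-\{x^+\}$. Fix closed balls $B^\pm\subset\F$ centered at $x^\pm$ such that every point of $B^+$ is in general position with every point of $B^-$. Set
$$\sL(\ga)=\max\{\Lip(\ga|_{B^+}),\Lip(\ga^{-1}|_{B^-})\},\qquad D^\pm(\ga)=\sd(\ga^{\pm1}x^\pm,x^\pm),$$
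$$\Q=\{\ga\in\Ga:\ga B^+\subset B^+,\ \ga^{-1}B^-\subset B^-,\ \sL(\ga)\le1/10\}.$$
Then $\Q$ is a semigroup not containing $e$, and $0<\sL(gh)\le\sL(g)\sL(h)$ on $\Q$.

Suppose that $\ga_n\to p$ and $\ga_n^{-1}\to q$ with $p,q\in\La$. By \eqref{eq.conv} and Lemma \ref{lem.contr}(1):
\begin{itemize}
\item[(a)] if all $\ga_n\in\Q$, then $p\in B^+$ and $q\in B^-$;
\item[(b)] if $p\in\inte B^+$ and $q\in\inte B^-$, then $\ga_n\in\Q$ for all large $n$.
\end{itemize}
In both cases, $\ga_nx^+\to p$ and $\ga_n^{-1}x^-\to q$. By (a), Lemma \ref{lem.contr}(1) and compactness, there is $C_0$ such that for all $\ga\in\Q$,
\begin{equation}\label{eq.C0}
\sup_{B^+}\|\sigma(\ga,\cdot)-\mt(\ga)\|\le C_0\quad\text{and}\quad\Lip(\sigma(\ga,\cdot)|_{B^+})\le C_0.
\end{equation}
The cocycle identity then gives
\begin{equation}\label{eq.add}
\|\mt(gh)-\mt(g)-\mt(h)\|\le3C_0\quad\text{for }g,h\in\Q.
\end{equation}

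For small $r>0$, let $V^\pm=V_r^\pm\subset\inte B^\pm$ be the closed ball of radius $2r$ about $x^\pm$ in $\La$. Define
$$\cG=\cG_r=\{\ga\in\Q:\max(D^+(\ga),D^-(\ga))\le r(1+4\sL(\ga))\}.$$
Let $\Sigma=\Sigma_r$ be the semigroup generated by $\cG$. Since $1.4r+0.2r\le2r$, we have $\ga^{\pm1}V^\pm\subset V^\pm$ for $\ga\in\cG$, and hence for $\ga\in\Sigma$.

Let $S=S_r$ be the set of elements of $\cG$ which are not products of two or more elements of $\cG$. We call them \emph{letters}. They generate $\Sigma$, because a product of $n$ elements of $\cG$ has $0<\sL\le10^{-n}$.

\begin{proposition}\label{prop.free}
For all small $r>0$:
\begin{enumerate}
\item $\Sigma$ is freely generated by $S$;
\item $\Ga=E\Sigma E$ for some finite set $E\subset\Ga$;
\item there are neighborhoods $U^\pm$ of $x^\pm$ in $\overline\Ga$ such that no letter can be written as $ab$ with $a^{-1}\in U^-$ and $b\in U^+$.
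\end{enumerate}
Moreover, any given neighborhoods of $x^+$ and $x^-$ in $\overline\Ga$ contain $\Sigma_r$ and $\Sigma_r^{-1}$ respectively, once $r$ is small enough.
\end{proposition}

\begin{proof}
Call $h\ne e$ an \emph{$r$-overlap} if $hV_r^+\cap V_r^+\ne\emptyset$ and $hV_r^-\cap V_r^-\ne\emptyset$. Let $h_n$ be $r_n$-overlaps with $r_n\to0$. No subsequence is constant, since $x^+$ has trivial stabilizer. If $h_n\to p$ and $h_n^{-1}\to q$, then \eqref{eq.conv} forces $x^+,x^-\in\{p,q\}$. By (b), for small $r$ every $r$-overlap lies in $\Q\cup\Q^{-1}$. Elements of $\Sigma_r$ are $r$-overlaps lying in $\Q$, so (a) gives the last claim of the proposition.

(1) Suppose that $g=y_1\cdots y_m=z_1\cdots z_n$, where the $y_i,z_j$ are letters. Call the prefixes of either word, including $e$ and $g$, \emph{cut points}. Each cut point $p$ satisfies
$$p^{-1}gx^+\in V^+\quad\text{and}\quad p^{-1}x^-\in V^-.$$
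So $p^{-1}q$ is an $r$-overlap for any distinct cut points $p,q$. Hence the cut points are totally ordered by the relation $p<q\Leftrightarrow p^{-1}q\in\Q$.

Let $p<q$ be consecutive, and put $h=p^{-1}q$. We claim that $h\in\cG$. Let $y$ be the letter following $p$ in a word of which $p$ is a prefix. If $py=q$, then $h=y$ and we are done. Otherwise $py>q$, so $y\in h\Q$ and $\sL(y)\le\sL(h)/10$. The point $p^{-1}gx^+$ lies in $hV^+\cap yV^+$. Therefore
$$D^+(h)\le D^+(y)+2r\sL(y)+2r\sL(h)\le r(1+6\sL(y)+2\sL(h))\le r(1+4\sL(h)).$$
Next, let $y'$ be a letter preceding $q$. Either $h=y'$, or $y'\in\Q h$ and $q^{-1}x^-\in h^{-1}V^-\cap y'^{-1}V^-$. The same computation then bounds $D^-(h)$. This proves the claim.

By the claim, a letter of one word with a cut point strictly inside it would be a product of several elements of $\cG$. So the two words have the same cut points, and they are equal.

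(2) By minimality and compactness, there is a finite set $E_0\subset\Ga$ such that every point of $\La$ can be moved by $E_0$ into each of the open $r$-balls about $x^+$ and $x^-$. Suppose that $\ga_n\to p$ and $\ga_n^{-1}\to q$. Choose $f,f'\in E_0$ with $\sd(fp,x^+)<r$ and $\sd(f'q,x^-)<r$. By (b), $f\ga_nf'^{-1}\in\cG$ for all large $n$. Thus $E_0^{-1}\cG E_0$ has finite complement in $\Ga$, and (2) follows.

(3) Otherwise there are letters $s_n=a_nb_n$ with $a_n^{-1}\to x^-$ and $b_n\to x^+$. We may assume that $a_n\to p$ and $b_n^{-1}\to q$. By \eqref{eq.conv}, $s_n\to p$ and $s_n^{-1}\to q$. Hence $p=\lim s_nx^+\in V^+$, and likewise $q\in V^-$. By (b), for large $n$ we have $a_n,b_n\in\Q$, $D^-(a_n)\le r$ and $D^+(b_n)\le r$. Since $\sL(s_n)\le\sL(a_n)/10$,
$$D^+(a_n)\le D^+(s_n)+\sL(a_n)D^+(b_n)\le r(1+4\sL(a_n)).$$
The same estimate holds for $D^-(b_n)$. So $a_n,b_n\in\cG$, and $s_n$ is not a letter.
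\end{proof}

For $\cA\subset\Ga$, we write $\cA^n$ for the set of products of $n$ elements of $\cA$, and $\cA^*=\bigcup_{n\ge0}\cA^n$.

\begin{lemma}\label{lem.Zn}
Suppose that $\delta_\psi\le1$ and that $\cA\subset\Q$ freely generates a semigroup. Then $\sum_{\ga\in\cA^n}w(\ga)\le e^{3C_0\|\psi\|}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For $s>1$, put $Z_n(s)=\sum_{\cA^n}w(\ga)^s$. By freeness and \eqref{eq.add},
$$\sum_{k\ge1}\big(e^{-3sC_0\|\psi\|}Z_n(s)\big)^k\le\sum_{k\ge1}Z_{kn}(s)\le\sum_{\ga\in\Ga}w(\ga)^s<\infty.$$
So $Z_n(s)\le e^{3sC_0\|\psi\|}$. Let $s\to1$ and apply Fatou's lemma.
\end{proof}

\section{Anti-concentration of Cartan projections}\label{sec.anti}
In this section, we prove Theorem \ref{thm.C}. Assume that $\delta_\psi\le1$, so that $\psi(\mt(\ga))\to\infty$ as $\ga\to\infty$. Fix $r$ so small that Proposition \ref{prop.free} holds and
\begin{equation}\label{eq.r}
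\eta:=4rC_0\|\psi\|\le\tfrac1{32},\qquad\psi(\sigma(\ga,\xi))\ge1\quad\text{for }\ga\in\Sigma,\ \xi\in V^+.
\end{equation}
The second condition can be met by \eqref{eq.C0}, since $\Sigma_r$ avoids any given finite set when $r$ is small. Let $\pi:\fa_\theta\to W^\perp\simeq\R^d$ be the orthogonal projection.

\begin{lemma}\label{lem.alph}
There are a subset $\cA\subset\Sigma$ which freely generates a semigroup, a finite set $E'$ with $\Ga=E'\cA^*E'$, and elements $t_0,\dots,t_d\in\cA$ such that the vectors $e_j=\pi(\mt(t_j)-\mt(t_0))$ satisfy
\begin{equation}\label{eq.ej}
\Big\|\sum_{j=1}^dn_je_j\Big\|\ge(12C_0+1)\sum_{j=1}^d|n_j|\quad\text{for all }(n_j)\in\Z^d.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Ga=E\Sigma E$ is Zariski dense, there are two distinct letters $a,b$. Choose $u_1,\dots,u_d\in\cL_\theta$ whose images under $\pi$ form a basis. The asymptotic cone of $\mt(\Sigma)$ is $\cL_\theta$. So we can choose $g_j\in\Sigma$ with $\mt(g_j)$ arbitrarily long and arbitrarily close in direction to $u_j$. For suitable choices, $t_0=b$ and $t_j=a^jbg_j$ satisfy \eqref{eq.ej}. As words in $S$, none of the $t_j$ is a prefix of another.

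Let $\mathcal T$ be the finite set of proper prefixes of the $t_j$, including $e$. Set
$$\cA=\{ps:p\in\mathcal T,\ s\in S\}-\mathcal T.$$
This set contains the $t_j$. No element of $\cA$ is a prefix of another, so $\cA$ generates freely. Reading a word from the left shows that $\Sigma\subset\cA^*\mathcal T$.
\end{proof}

The next lemma is a variant of Erd\H os's argument for the Littlewood-Offord problem \cite{Erd1} which tolerates bounded errors.

\begin{lemma}\label{lem.LO}
Let $F:\prod_{j=1}^d\{0,1\}^{n_j}\to W^\perp$. Suppose that changing any coordinate of the $j$-th factor from $0$ to $1$ changes $F$ by a vector within $12C_0$ of $e_j$. Then the proportion of points which $F$ maps into a given ball of radius $R$ is at most $(4R+1)^d\prod_j(1+n_j)^{-1/2}$.
\end{lemma}

\begin{proof}
The cube $\{0,1\}^n$ can be partitioned into $\binom n{\lfloor n/2\rfloor}\le2^n(1+n)^{-1/2}$ chains, along each of which one coordinate at a time changes from $0$ to $1$ \cite{BTK}. A product of $d$ such chains is a box in $\Z^d$. On this box, \eqref{eq.ej} gives $\|F(x)-F(y)\|\ge\|x-y\|_1$. So at most $(4R+1)^d$ points of each box are mapped into the ball.
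\end{proof}

\begin{proposition}\label{prop.anti}
Uniformly in $n\ge1$, $R\ge1$ and $v\in W^\perp$,
$$\sum_{\ga\in\cA^n,\ \|\pi\mt(\ga)-v\|\le R}w(\ga)\ll R^dn^{-d/2}.$$
\end{proposition}

\begin{proof}
For $d=0$ this is Lemma \ref{lem.Zn}, so let $d\ge1$. We first make many letters exactly independent, in the spirit of the regeneration of Gibbs states \cite{Lal}.

For $\ga=s_1\cdots s_n$ with $s_i\in\cA$, and for $0\le k\le n-i$, set
$$m_{i,k}=\inf_{\xi\in V^+}e^{-\psi(\sigma(s_i,\,s_{i+1}\cdots s_{i+k}\xi))},\qquad m_{i,-1}=0.$$
This number depends only on $s_i,\dots,s_{i+k}$. The sets $s_{i+1}\cdots s_{i+k}V^+$ decrease with $k$ and have diameter at most $4r10^{-k}$. So $m_{i,k}$ is non-decreasing in $k$, and \eqref{eq.C0} gives $m_{i,n-i}\le e^{\eta10^{-k}}m_{i,k}$. For the same reason,
$$\tilde w(\ga):=\prod_{i=1}^nm_{i,n-i}\asymp e^{-\psi(\sigma(\ga,x^+))}\asymp w(\ga).$$
By Lemma \ref{lem.Zn}, $Z=\sum_{\cA^n}\tilde w\ll1$.

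Choose $(s_1,\dots,s_n)$ and $(k_1,\dots,k_n)$, with $0\le k_i\le n-i$, at random with probability
\begin{equation}\label{eq.prob}
Z^{-1}\prod_{i=1}^n(m_{i,k_i}-m_{i,k_i-1}).
\end{equation}
The word $\ga$ then has law $\tilde w/Z$. So it suffices to bound $\bP(\|\pi\mt(\ga)-v\|\le R)$.

Given the word, the $k_i$ are independent, and $\bP(k_i\ge k)\le\eta10^{1-k}$ for $k\ge1$. Hence $\bE e^{k_i}\le1+4\eta\le e^{1/8}$, and
$$\bP\Big(\sum_ik_i\ge n/4\Big)\le e^{-n/8}.$$
Call a position \emph{free} if it lies in none of the intervals $[i,i+k_i]$ with $k_i\ge1$. If $\sum k_i<n/4$, then at least $n/2$ positions are free.

Condition on such a sequence $(k_i)$ and on the letters at the positions which are not free. A letter $s_l$ at a free position enters \eqref{eq.prob} only through the factor $m_{l,0}$. So the letters at free positions are independent, with a common law $p$ on $\cA$. This law has full support, and it depends neither on $n$ nor on the conditioning.

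Put $q=2\min_jp(t_j)$. Divide the free positions into $d$ groups of sizes $N_j\ge\lfloor n/2d\rfloor$. Sample a letter in the $j$-th group in two steps. With probability $q$, declare its position \emph{active} and choose the letter uniformly from $\{t_0,t_j\}$. Otherwise, draw it from the remaining part of $p$. Condition further on the set of active positions and on all the other letters.

By \eqref{eq.add}, replacing $t_0$ by $t_j$ in any word changes $\pi\mt$ by a vector within $12C_0$ of $e_j$. So Lemma \ref{lem.LO} applies, where $n_j$ is the number of active positions in the $j$-th group. Before the last conditioning, the $n_j$ are independent binomial variables, and
$$\bE(1+n_j)^{-1/2}\le\big(\bE(1+n_j)^{-1}\big)^{1/2}\le(q(N_j+1))^{-1/2}\ll n^{-1/2}.$$
Therefore $\bP(\|\pi\mt(\ga)-v\|\le R)\ll R^dn^{-d/2}+e^{-n/8}$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.C}}
Write each $\ga\in\Ga$ as $fgf'$ with $f,f'\in E'$ and $g\in\cA^n$. Then $\mt(\ga)-\mt(g)$ is bounded. By \eqref{eq.C0} and \eqref{eq.r}, the condition $\psi(\mt(\ga))\le T$ forces $n\le T+C$ for a constant $C$. Summing Proposition \ref{prop.anti} over these $n$ gives the estimate. For $d\ge3$ the integral is bounded, so the last claim follows from Lemma \ref{lem.exp} and Theorem \ref{thm.A}. \qed

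\section{Dichotomy theorem for relatively Anosov subgroups}\label{sec.rel}
In this section, we prove Theorem \ref{thm.E}. Let $\Ga,\psi,u$ be as in that theorem, and keep $r$ as in \eqref{eq.r}. It is immediate from the definition of $\psi_\Ga^\theta$ that for $\phi\in\fa_\theta^*$,
\begin{equation}\label{eq.gi}
\sum_{\ga\in\Ga}e^{-\phi(\mt(\ga))}<\infty\quad\Longrightarrow\quad\phi\ge\psi_\Ga^\theta.
\end{equation}
Since $\psi(u)=\psi_\Ga^\theta(u)>0$, this and Lemma \ref{lem.exp} give $\delta_\psi=1$.

The relatively Anosov hypothesis is used only through the next lemma.

\begin{lemma}\label{lem.gap}
We have $\psi>0$ on $\cL_\theta-\{0\}$. Moreover, there are $\e\in(0,1)$ and $\mathcal E\subset\Ga$ with $\sum_{\mathcal E}w^{1-\e}<\infty$ and the following property. Every $\ga\in\Ga$ is joined to $e$ by a \emph{path}, that is, a sequence of distinct elements $e=\ga_0,\ga_1,\dots,\ga_m=\ga$ such that
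$$\ga_{i-1}^{-1}\ga_i\in\mathcal E\ \text{ for all }i,\qquad\rho(\ga_j^{-1}\ga_i,\ga_j^{-1}\ga_k)\ge\e\ \text{ for }i<j<k.$$
\end{lemma}

\begin{proof}
Canary-Zhang-Zimmer \cite{CZZ2} proved that, for a relatively Anosov subgroup with $\delta_\psi<\infty$, the form $\psi$ is positive on $\cL_\theta-\{0\}$, and each peripheral subgroup has $\psi$-critical exponent strictly less than $\delta_\psi$.

Let $Y$ be a Groves-Manning cusped space for $\Ga$ \cite{GM}. It is a proper Gromov hyperbolic graph, obtained from a Cayley graph by attaching a horoball to each peripheral coset. Let $\mathcal E$ be the union of the symmetric generating set and the finitely many peripheral subgroups. Let $\ga_0,\dots,\ga_m$ be the elements of $\Ga$ on a geodesic in $Y$ from $e$ to $\ga$. Consecutive ones are adjacent or lie in one peripheral coset, so $\ga_{i-1}^{-1}\ga_i\in\mathcal E$.

For $i<j<k$, the points $\ga_j^{-1}\ga_i$ and $\ga_j^{-1}\ga_k$ are distinct, and their Gromov product at $e$ is zero. The closure of $\Ga$ in $Y\cup\partial Y$ is $\overline\Ga$, since in both spaces a sequence converges to its attracting point on $\La\simeq\partial Y$. So these pairs are uniformly separated.
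\end{proof}

\subsection*{An exponential moment}
The following is a growth gap in the spirit of \cite{DOP,Yang}.

\begin{proposition}\label{prop.moment}
There is $t<1$ such that $\sum_{s\in S}w(s)^t<\infty$.
\end{proposition}

\begin{proof}
For neighborhoods $U^\pm$ of $x^\pm$ in $\overline\Ga$, let $\mathcal N(U^\pm)$ be the set of elements of $\Ga$ which cannot be written as $ab$ with $a^{-1}\in U^-$ and $b\in U^+$.

\smallskip\noindent\textbf{Step 1: $\sum_{\mathcal N(U^\pm)}w<\infty$.}
By Proposition \ref{prop.free}, we can choose $r'$ so that the closures of $\Sigma_{r'}^{\pm1}$ lie in the interiors of $U^\pm$. Write $\Ga=E\Sigma_{r'}E$. Recall that $\rho(g,gf)\to0$ as $g\to\infty$. So there is $k$ such that $(fa)^{-1}\in U^-$ and $bf'\in U^+$ whenever $f,f'\in E$ and $a,b$ are words of length at least $k$ in $S_{r'}$. Hence $\mathcal N(U^\pm)\subset\bigcup_{n<2k}ES_{r'}^nE$, and Lemma \ref{lem.Zn} applies.

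\smallskip\noindent\textbf{Step 2: pieces of letters.}
Fix a path for each $s\in S$. For $n\ge1$, let $\cM_n$ be the set of all elements $\ga_i^{-1}\ga_{i+n}$ arising from these paths. Put $\cM=\bigcup_n\cM_n$, so that $S\subset\cM$. We claim that $\cM\subset\mathcal N(U^\pm)$ for some $U^\pm$.

If not, there are $g_n=a_nb_n\in\cM$ with $a_n^{-1}\to x^-$ and $b_n\to x^+$. We may assume that $a_n\to p$ and $b_n^{-1}\to q$. Then $g_n\to p$ and $g_n^{-1}\to q$. The path containing $g_n$ gives a letter $s_n=a_n'g_nb_n'$, where
\begin{itemize}
\item $a_n'=e$ or $\rho(a_n'^{-1},g_n)\ge\e$;
\item $b_n'=e$ or $\rho(g_n^{-1},b_n')\ge\e$.
\end{itemize}
So $a_n'^{-1}$ stays away from $p$, and $b_n'$ stays away from $q$. By \eqref{eq.conv}, $(a_n'a_n)^{-1}\to x^-$ and $b_nb_n'\to x^+$. This contradicts Proposition \ref{prop.free}(3). Together with Step 1, the claim gives $\sum_{\cM}w<\infty$.

\smallskip\noindent\textbf{Step 3: submultiplicativity.}
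Put $Z_n(t)=\sum_{\cM_n}w^t$ for $1-\e\le t\le1$. Then $Z_1(t)<\infty$, because $\cM_1\subset\mathcal E$. By Lemma \ref{lem.contr}(2), there is $C$ such that $Z_{m+n}(t)\le CZ_m(t)Z_n(t)$ in this range. In particular, each $Z_n$ is finite and continuous.

For a fixed $g$, only finitely many $a\in\Ga$ satisfy $\rho(a^{-1},a^{-1}g)\ge\e$. Since the points of a path are distinct, $g$ lies in only finitely many $\cM_n$. By Step 2, $Z_n(1)\to0$. Choose $n$ with $CZ_n(1)<1$, and then $t<1$ with $CZ_n(t)<1$. Submultiplicativity gives $\sum_mZ_m(t)<\infty$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.E}}
Let $\mathsf T$ be the shift on $S^{\mathbb N}$. For $\omega=(s_1,s_2,\dots)$, put
$$\xi(\omega)=\lim_{n\to\infty}s_1\cdots s_nx^+\in V^+\quad\text{and}\quad\Phi(\omega)=\sigma(s_1,\xi(\mathsf T\omega)).$$
By \eqref{eq.C0}, $\Phi$ oscillates by $O(10^{-n})$ on each cylinder of length $n\ge1$. Its Birkhoff sums $\Phi_n$ satisfy
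\begin{equation}\label{eq.birk}
\|\Phi_n(\omega)-\mt(s_1\cdots s_n)\|\le C_0.
\end{equation}
By Lemma \ref{lem.gap}, $\|\mt(s)\|\ll\psi(\mt(s))+C$ for a constant $C$. Hence Proposition \ref{prop.moment} gives $\sum_Se^{-\phi(\mt(s))}<\infty$ for all $\phi$ near $\psi$ in $\fa_\theta^*$.

So the potentials $-\phi\circ\Phi$ are summable and H\"older, and the thermodynamic formalism of countable full shifts \cite[Ch.~2]{MU} gives the following.
\begin{itemize}
\item The pressure $P(\phi)=\lim\frac1n\log\sum_{\ga\in S^n}e^{-\phi(\mt(\ga))}$ is real analytic near $\psi$.
\item There is an ergodic $\mathsf T$-invariant probability measure $\bP$ such that the cylinder of $\ga\in S^n$ has mass $\asymp w(\ga)e^{-nP(\psi)}$.
\item The derivative of $P$ at $\psi$ is $\phi\mapsto-\phi(\overline\Phi)$, where $\overline\Phi=\int\Phi\,d\bP$.
\item The normalized transfer operator $\mathcal R$ of $\bP$ has a spectral gap on bounded H\"older functions.
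\end{itemize}
Since $\Ga=E\Sigma E$, the series $\sum_\Ga e^{-\phi(\mt(\ga))}$ converges if $P(\phi)<0$ and diverges if $P(\phi)>0$. As $\delta_\psi=1$, continuity gives $P(\psi)=0$.

We next identify $\overline\Phi$, which is non-zero by \eqref{eq.r}. If $\phi(\overline\Phi)>0$, then $P(\psi+t\phi)<0$ for small $t>0$, so
\begin{equation}\label{eq.tilt}
\sum_{\ga\in\Ga}e^{-(\psi+t\phi)(\mt(\ga))}<\infty.
\end{equation}
By \eqref{eq.gi} and tangency, $\phi(u)\ge0$. Since this holds for all such $\phi$, the vector $u$ is a positive multiple of $\overline\Phi$.

If $u\notin W$, choose $\phi$ vanishing on $W$ with $\phi(u)>0$. Then $\phi\circ\mt$ is bounded on each $\Ga_{W,R}$, and \eqref{eq.tilt} shows that the second case holds. If $\codim W\ge3$, the second case holds by Theorem \ref{thm.C}.

Finally, suppose that $u\in W$ and $\codim W\le2$. Regard $f=\pi\circ\Phi$ as a function with values in $\R^2$. It is square integrable and has mean zero. Since $\sum_Sw(s)\|\mt(s)\|<\infty$, the function $\mathcal Rf$ is bounded and H\"older. So $\sum_n\|\mathcal R^nf\|_\infty<\infty$. By Gordin's theorem \cite{Gor}, $\pi\Phi_n/\sqrt n$ converges in law to a centered, possibly degenerate, Gaussian.

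A theorem of Conze \cite{Con} and Schmidt \cite{Sch} states that an ergodic stationary walk in $\R^2$ satisfying such a central limit theorem is recurrent. Thus $\liminf_n\|\pi\Phi_n\|=0$ almost surely. By the Borel-Cantelli lemma, $\sum_n\bP(\|\pi\Phi_n\|\le1)=\infty$. By \eqref{eq.birk} and the estimate on cylinders, with $R=C_0+2$ we have
$$\bP(\|\pi\Phi_n\|\le1)\ll\sum_{\ga\in S^n\cap\Ga_{W,R}}w(\ga).$$
The sets $S^n$ are disjoint, so $\sum_{\Ga_{W,R}}w=\infty$, and the first case holds. \qed

\section{A counterexample without transversality}
In this last section, we prove Theorem \ref{thm.D}. The model is a random walk on $\Z$ with positive drift whose negative jumps have infinite variance. Such a walk spends a finite time below zero, but this time has infinite expectation \cite{Erd2}. The opposition involution of $\SL_3(\R)$ will supply the drift.

\subsection*{Two free groups}
Let $\alpha_1,\alpha_2$ be the simple roots of $\SL_3(\R)$, and put $\ell(g)=\alpha_1(\mu(g))$. Note that $\ell(g^{-1})=\alpha_2(\mu(g))$. Let $J$ be a large irrational number. Choose diagonalizable elements $x_1,\dots,x_4$ with positive eigenvalues and with eigenbases in general position. We require that $(\alpha_1,\alpha_2)$ take the value $(1,J)$ on the Jordan projections of $x_1,x_2$, and the value $(J,J)$ on those of $x_3,x_4$.

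For some $N_0$, the elements $x_i^{N_0}$ freely generate a Schottky group which is $\Pi$-Anosov \cite{Ben,KLP}. For a multiple $N$ of $N_0$, set
$$a_1=x_1^N,\quad a_2=x_2^N,\quad b=x_3^N,\quad c=x_4^N,\quad F=\langle a_1,a_2,b,c\rangle.$$
Let $|g|$ denote word length in $F$. We identify the limit set of $F$ with the space $\partial F$ of infinite reduced words.

Apply Lemma \ref{lem.contr} to the fixed Schottky group. We obtain $C$, independent of $N$, such that
\begin{equation}\label{eq.red}
|\ell(gh)-\ell(g)-\ell(h)|\le C\quad\text{and}\quad|\alpha_1(\sigma(g,\xi))-\ell(g)|\le C
\end{equation}
whenever $g,h\in F$, $\xi\in\partial F$, and the products $gh$ and $g\xi$ are reduced. By \eqref{eq.cartan}, we may also assume that $\ell(a_i)$ is within $C$ of $N$, and that $\ell(a_i^{-1})$, $\ell(b^{\pm1})$, $\ell(c^{\pm1})$ are within $C$ of $JN$. Take $N\ge100C$. Then
\begin{equation}\label{eq.bc}
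0.9JN|g|\le\ell(g)\le1.1JN|g|\quad\text{for }g\in\langle b,c\rangle\cup\{a_1^{-1},a_2^{-1}\}.
\end{equation}

Put $h_k=b^kcb^{-k}$ and $H=\langle h_k:k\ge1\rangle$. Define
$$\Ga_2=\langle a_1,a_2\rangle\quad\text{and}\quad\Ga_1=\Ga_2*H.$$
Since $J$ is irrational, each $\langle a_i\rangle$ is Zariski dense in a maximal torus. These two tori preserve no common line or plane. Hence $\Ga_2$ is Zariski dense in $\SL_3(\R)$.

Call $a_1^{\pm1}$, $a_2^{\pm1}$ and the elements of $H-\{e\}$ \emph{syllables}. A sequence of syllables is \emph{admissible} if no two consecutive terms are mutually inverse or both lie in $H$. Each element of $\Ga_1$ is the product of a unique admissible sequence, and this product is reduced in $F$.

For $j=1,2$, let $\delta_j$ be the critical exponent of $\sum_{\Ga_j}e^{-s\ell}$, and put $w_j=e^{-\delta_j\ell}$. Counting positive words in $a_1,a_2$ and all reduced words in $F$ gives
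$$\frac1{2N}<\frac{\log2}{N+2C}\le\delta_j\le\frac{\log7}{N-2C}<\frac2N.$$
In particular $\delta_jC\le1$.

The series diverges at $\delta_j$. Indeed, let $Z_n(s)$ be its part over the elements with $n$ syllables. By \eqref{eq.red} and \eqref{eq.bc}, $Z_n$ is finite and continuous for $s\ge1/2N$, and $Z_{m+n}\le e^{sC}Z_mZ_n$. Convergence at $\delta_j$ would give $e^{sC}Z_n(s)<1$ for some $n$ and some $s<\delta_j$, and hence convergence at $s$.

Let $\nu_j$ be a weak limit, as $s\downarrow\delta_j$, of the probability measures on $F\cup\partial F$ proportional to $\sum_{\Ga_j}e^{-s\ell(\ga)}\mathrm{Dirac}_\ga$. This is Patterson's construction, so $\nu_j$ is a $(\Ga_j,\delta_j\alpha_1)$-conformal measure on the limit set of $\Ga_j$ \cite{CZZ1}.

The words whose first $n$ letters lie in $\{b^{\pm1},c^{\pm1}\}$ form a clopen set. By \eqref{eq.red}, its $\nu_1$-mass is at most $e^{\delta_1C}\sum_{h\in H,|h|\ge n}w_1(h)$, which tends to zero. So $\nu_1$ vanishes on all $\Ga_1$-translates of $\partial\langle b,c\rangle$. Hence $\nu_j$-almost every point is an infinite admissible sequence $Y_1Y_2\cdots$. We regard the $Y_n$ as random variables under $\nu_j$.

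\subsection*{A walk with drift and heavy tails}
For $\ga\in\Ga_j-\{e\}$, let $[\ga]$ be the set of infinite admissible sequences beginning with the syllables of $\ga$. Let $\Omega(\ga)$ be the set of those which may follow the last syllable of $\ga$. Then $[\ga]=\ga\Omega(\ga)$, so \eqref{eq.conf} and \eqref{eq.red} give
\begin{equation}\label{eq.cyl}
\tfrac13w_j(\ga)\,\nu_j(\Omega(\ga))\le\nu_j[\ga]\le3w_j(\ga).
\end{equation}
Call all syllables other than $a_1,a_2$ \emph{bad}. By \eqref{eq.bc}, their total weight tends to zero as $J\to\infty$. So for large $J$ we have $\nu_j[a_1]+\nu_j[a_2]\ge1/2$. Since $w_j(a_i)\ge e^{-3}$, \eqref{eq.cyl} bounds each $\nu_j[a_i]$ below by an absolute constant. Every $\Omega(\ga)$ contains $[a_1]$ or $[a_2]$. Hence there is an absolute constant $C_1$ such that
\begin{equation}\label{eq.cond}
C_1^{-1}w_j(y)\le\bP(Y_{n+1}=y\mid Y_1,\dots,Y_n)\le C_1w_j(y)
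\end{equation}
for every syllable $y\in\Ga_j$ which may follow $Y_n$.

Put $\beta=\delta_1JN\ge J/2$ and $L_k=\lfloor e^{0.7\beta(2k+1)}\rfloor$. Define a homomorphism $\phi:\Ga_1\to\Z$ by
$$\phi(a_1)=\phi(a_2)=1,\qquad\phi(h_k)=-L_k.$$
An element involving $h_k^{\pm1}$ has length at least $2k+1$. So $|\phi(g)|\le|g|e^{0.7\beta|g|}$ for all $g\in\Ga_1$. By \eqref{eq.bc},
\begin{equation}\label{eq.heavy}
w_1(h_k)L_k^2\to\infty\quad\text{as }k\to\infty.
\end{equation}

Set $U(a_i)=0$, $U(a_i^{-1})=2$, and $U(y)=1+|y|e^{0.7\beta|y|}$ for $y\in H-\{e\}$. Then $|\phi(y)-1|\le U(y)$ for every syllable $y$. By \eqref{eq.bc}, the sum of $U(y)w_j(y)$ over the syllables of $\Ga_j$ is at most
$$4e^{-0.45J}+\sum_{n\ge1}8n3^{n-1}e^{-0.1Jn}.$$
We fix $J$ so large that this is at most $1/(10C_1)$. By \eqref{eq.cond}, the variables $U_n=U(Y_n)$ are then stochastically dominated, conditionally on the past, by a single variable of mean at most $1/10$. By the strong law of large numbers, almost surely
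\begin{equation}\label{eq.lln}
U_n=o(n)\quad\text{and}\quad\phi(Y_1\cdots Y_n)\ge n/2\ \text{ for all large }n.
\end{equation}

\begin{lemma}\label{lem.drift}
For $\nu_j$-almost every $\xi$ and all $R,T>0$, there are only finitely many $\ga\in\Ga_j$ with $\xi\in O_R(\ga)$ and $\phi(\ga)\le T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.sh}(3), there is $k=k(R)$ such that, if $\xi\in O_R(\ga)$, then $\ga^{-1}$ and $\ga^{-1}\xi$ share at most $k$ initial letters. That is, all but at most the last $k$ letters of $\ga$ form a prefix of $\xi$.

Write $\ga=Y_1\cdots Y_ng$, where $Y_1\cdots Y_n$ is the longest common initial string of syllables of $\ga$ and $\xi$. Then $|g|\le|Y_{n+1}|+k$. So $|\phi(g)|\ll_k1+U_{n+1}$, and only finitely many $\ga$ correspond to each $n$. The claim follows from \eqref{eq.lln}.
\end{proof}

\begin{lemma}\label{lem.div}
We have $\sum_{\ga\in\Ga_2,\,\phi(\ga)=n}w_2(\ga)\ge1/3$ for every $n\ge0$, and $\sum_{\ga\in\Ga_1,\,\phi(\ga)\le0}w_1(\ga)=\infty$.
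\end{lemma}

\begin{proof}
Under $\nu_2$, the walk $\phi(Y_1\cdots Y_m)$ starts at $0$, has steps $\pm1$ and tends to $+\infty$. So it visits every $n\ge0$, and \eqref{eq.cyl} gives the first claim.

By \eqref{eq.cyl}, for the second claim it suffices to show that $\bE\,\sN=\infty$ under $\nu_1$, where $\sN=\#\{m\ge1:\phi(Y_1\cdots Y_m)\le0\}$. Fix a large $k$, and put $n=\lfloor L_k/4\rfloor$. For $2\le i\le n$, let $A_i$ be the event
$$\sum_{l<i}U_l\le n,\qquad Y_{i-1}\notin H,\qquad Y_i=h_k,\qquad\sum_{i<l\le2n}U_l\le n.$$
These events are disjoint, since $U(h_k)>n$. On $A_i$ we have $\phi(Y_1\cdots Y_m)\le4n-L_k\le0$ for $n\le m\le2n$, and so $\sN\ge n$.

By Markov's inequality, the first two conditions hold together with probability at least $0.8$. Given the past, the last one holds with probability at least $0.8$. So \eqref{eq.cond} gives $\bP(A_i)\ge w_1(h_k)/2C_1$. Therefore
$$\bE\,\sN\ge n(n-1)w_1(h_k)/2C_1,$$
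which tends to infinity with $k$ by \eqref{eq.heavy}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.D}}
Set
$$\Ga=\{(\ga_1,\ga_2)\in\Ga_1\times\Ga_2:\phi(\ga_1)+\phi(\ga_2)=0\}.$$
This discrete group contains $[\Ga_1,\Ga_1]\times[\Ga_2,\Ga_2]$. So it is Zariski dense, and its limit set is the product of the limit sets of $\Ga_1$ and $\Ga_2$. The measure $\nu=\nu_1\otimes\nu_2$ is $(\Ga,\psi)$-conformal for $\psi(v_1,v_2)=\delta_1\alpha_1(v_1)+\delta_2\alpha_1(v_2)$. By Lemma \ref{lem.div},
$$\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}\ge\frac13\sum_{\ga_1\in\Ga_1,\ \phi(\ga_1)\le0}w_1(\ga_1)=\infty.$$

If $(\xi_1,\xi_2)\in O_R((\ga_1,\ga_2))$, then $\xi_j\in O_R(\ga_j)$ for $j=1,2$. By Lemma \ref{lem.drift}, for $\nu$-almost every $(\xi_1,\xi_2)$ and every $R$, the function $\phi$ is proper and bounded below on each of the two sets $\{\ga_j\in\Ga_j:\xi_j\in O_R(\ga_j)\}$. So only finitely many such pairs satisfy $\phi(\ga_1)+\phi(\ga_2)=0$. Hence $\nu(\La_\Pi^{\fa})=0$. \qed

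\end{document}
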